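\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\m}{\mathrm{mod}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Vertical limits and extremality of affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the domains in $\R^n$, $n\geq 2$, on which the affine map that shrinks one direction is an extremal quasiconformal map for its boundary values. It is extremal if and only if the domain is not a John domain with center at infinity. In the plane this solves a problem going back to Strebel, and it settles the extremality part of a problem stated by Luo and Markovi\'c.
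\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a domain in $\R^n$, $n\geq2$, other than $\R^n$ itself. We write points as $z=(x,y)\in\R^{n-1}\times\R$ and call the last direction vertical. For $0<\eps<1$ the map
$$T_\eps(x,y)=(x,\eps y)$$
is quasiconformal with maximal dilatation $\eps^{1-n}$. Denote by $K^*(T_\eps,D)$ the infimum of the maximal dilatations of quasiconformal maps of $D$ onto $T_\eps(D)$ which agree with $T_\eps$ on $\partial D$. The map $T_\eps$ is \emph{extremal on $D$} if $K^*(T_\eps,D)=\eps^{1-n}$.

Put $\delta(z)=\dist(z,\R^n\setminus D)$. We call $D$ a \emph{John domain with center} $z_0\in D\cup\{\infty\}$ if there is $c\in(0,1]$ such that every $z\in D$ is joined to $z_0$ by a curve $\g$ in $D$, parametrized by arc length from $z$, with
\begin{equation}\label{john}
\delta(\g(t))\geq ct\quad\mbox{for all }t
\end{equation}
(cf. \cite{NV}). When $z_0=\infty$ the curve is defined on $[0,\infty)$, so that every point is the vertex of an infinite twisted cone in $D$. When $z_0\in D$ the domain is bounded. Our main result is the following (cf. \S5).

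\begin{theorem}\label{thm:main}
Let $D\subsetneq\R^n$ be any domain and $0<\eps<1$. Then $T_\eps$ is extremal on $D$ if and only if $D$ is not a John domain with center $\infty$.
\end{theorem}

Nothing is assumed about the topology of $D$ or the regularity of $\partial D$. In the plane the theorem applies to every non-conformal affine map, and it remains true if the competing maps have to lie in the Teichm\"uller class of $T_\eps$.

The planar problem goes back to Strebel \cite{St1,St2}. The affine map is extremal on domains of finite area, on a strip and on Strebel's chimney, but it is not extremal on an angle. Further classes of domains and growth conditions were treated by Sethares \cite{Se}, Blum \cite{Bl}, Reich and Strebel \cite{RS}, Hayman and Reich \cite{HR} and Huang \cite{Hu}, among others. The theorem of Hamilton, Krushkal, Reich and Strebel (cf. \cite{GL}) turns extremality into the condition $\sup|\int_D\psi|/\int_D|\psi|=1$, where $\psi$ ranges over the integrable holomorphic functions. It does not say which domains satisfy this condition. Markovi\'c \cite{Ma} proved unique extremality on the complement of the integer lattice, and Luo and Markovi\'c \cite{LM} extended this to complements of well distributed sets. Problem 1 of \cite{LM} asks for which discrete sets $E$ affine maps are extremal, or uniquely extremal, on $\mathbb{C}\setminus E$. Theorem \ref{thm:main} answers the first of these two questions. We do not discuss uniqueness. In space, where holomorphic quadratic differentials are not available, extremality of affine maps was studied by Agard and Fehlmann \cite{AF}. We know of no earlier geometric characterization in any dimension.

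John domains with a finite center have a similar role. The \emph{boundary dilatation} $K^\partial(T_\eps,D)$ is defined in the same way as $K^*(T_\eps,D)$, except that the dilatation of each map is measured only outside a compact subset of $D$, which we are free to choose.

\begin{theorem}\label{thm:boundary}
We have $K^\partial(T_\eps,D)<\eps^{1-n}$ if and only if $D$ is a John domain with center in $D\cup\{\infty\}$.
\end{theorem}

Our next result is modeled on a theorem of Hakobyan and \v Sari\'c \cite{HS}. For a plane domain under a graph, and the family $\G$ of curves joining two boundary arcs, they showed that $\eps\cdot\m(T_\eps\G)$ tends to the modulus of the vertical segments in $\G$. The reason is that $T_\eps$ scales the modulus of a vertical family exactly, while horizontal motion contributes an error of lower order. A similar limit holds for the competing maps. Write a competitor as $T_\eps\circ h^{-1}$, where $h$ is a self-map of $D$ which is the identity on $\partial D$, and put
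$$
\Theta(D)=\inf_h\ \sup_{\G_v}\ \frac{\m(\G_v)}{\m(h\G_v)},
$$
where $\G_v$ ranges over families of vertical segments in $D$.

\begin{theorem}\label{thm:limit}
For every domain $D\subsetneq\R^n$,
$$\lim_{\eps\to0}\eps^{n-1}K^*(T_\eps,D)=\Theta(D).$$
Moreover, $\Theta(D)<1$ if $D$ is a John domain with center $\infty$, and $\Theta(D)=1$ otherwise.
\end{theorem}

Thus one has to decide whether a map fixing $\partial D$ can increase the moduli of all vertical families by a definite factor. If the John condition fails, we rescale $D$ to obtain a limit domain of bounded inradius. On that domain a length--volume estimate along vertical lines, in the manner of Gr\"otzsch and Strebel, shows that no such map exists. If the condition holds, we construct the map from a Lipschitz vector field of positive divergence. This field is modeled on the solution of the divergence equation along John curves by Acosta, Dur\'an and Muschietti \cite{ADM}. John domains are known to be characterized by Sobolev-type inequalities under a separation hypothesis (cf. \cite{BK,ADM}). No such hypothesis is needed here.

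Finally, let $D\subsetneq\mathbb{C}$ be simply connected. The boundary values of $T_\eps$ define a point $\tau_\eps$ of the universal Teichm\"uller space, whose metric we normalize as $d=\inf\log K$. Limits of such paths in Thurston's boundary are studied in \cite{HS,HS2}. Recall that a \emph{Strebel point} is a class whose boundary dilatation is less than its extremal dilatation (cf. \cite{GL}).

\begin{corollary}\label{cor:geodesic}
The path $s\mapsto\tau_{e^{-s}}$, $s\geq0$, is a unit speed geodesic ray if and only if $D$ is not a John domain with center $\infty$. In that case $\tau_\eps$, $0<\eps<1$, is a Strebel point if and only if $D$ is a bounded John domain.
\end{corollary}

General linear maps are treated in Theorem \ref{thm:linear}. For $n\geq3$ the answer can change when an extreme singular value is multiple (Remark \ref{rem:multiple}), and it would be interesting to find the criterion in that case.

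\section{Quasiconformal maps with affine boundary values}

All maps are sense-preserving. A linear map $A$ with singular values $a_1\geq\dots\geq a_n>0$ has inner and outer dilatations
$$K_I(A)=\frac{\det A}{a_n^n},\qquad K_O(A)=\frac{a_1^n}{\det A}.$$
For a quasiconformal map $F$ and an open set $G$, let $K_I(F,G)$ and $K_O(F,G)$ be the essential suprema over $G$ of $K_I(F'(z))$ and $K_O(F'(z))$. The \emph{maximal dilatation} is $K=\max(K_I,K_O)$. Passing to the inverse map interchanges $K_I$ and $K_O$, and the two coincide when $n=2$. Note that $K_I(T_\eps)=\eps^{1-n}$ and $K_O(T_\eps)=\eps^{-1}$.

We use the following standard facts (cf. \cite{V,He}).
\begin{itemize}
\item[(Q1)] A quasiconformal map $h$ is in $W^{1,n}_{loc}$, is locally absolutely continuous on almost every vertical line, and is differentiable with Jacobian $J_h>0$ almost everywhere. It satisfies the change of variables formula.
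\item[(Q2)] If $h$ is a $K$-quasiconformal self-map of $\R^n$ and $|z-a|\leq|b-a|$, then $|h(z)-h(a)|\leq H|h(b)-h(a)|$, where $H=H(n,K)$.
\item[(Q3)] Let $h_j$ be $K$-quasiconformal self-maps of $\R^n$ fixing points $p_j,q_j$ which converge to two distinct points of $\R^n$. Then a subsequence converges locally uniformly to a quasiconformal self-map $g$ of $\R^n$, and the inverses converge locally uniformly to $g^{-1}$.
\end{itemize}

A \emph{competitor} of $A$ on $D$ is a quasiconformal map $F$ of $D$ onto $A(D)$ such that $F(z)\to A(b)$ as $z\to b$, for every finite boundary point $b$. We set
$$K^*(A,D)=\inf_F K(F,D),\qquad K^\partial(A,D)=\inf_{F,Z}K(F,D\setminus Z),$$
where $F$ is a competitor and $Z\subset D$ is compact. The quantities $K_I^*$, $K_I^\partial$, $K_O^*$, $K_O^\partial$ are defined likewise. Let $Q(D)$ be the group of quasiconformal self-maps of $\R^n$ which are the identity outside $D$.

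\begin{lemma}\label{lem:extension}
The competitors of $A$ on $D$ are the restrictions to $D$ of the maps $A\circ h^{-1}$ with $h\in Q(D)$.
\end{lemma}

\begin{proof}
These restrictions are clearly competitors. Conversely, given a competitor $F$, extend $g=A^{-1}\circ F$ by the identity. This is a continuous bijection of $\R^n$, hence a homeomorphism. For every ball $B$ we have $\int_{D\cap B}|g'|^n\leq K_O(g,D)|g(B)|<\infty$. If $u$ is a coordinate of $g-\id$ and $s>0$, then $(|u|-s)_+\,\mathrm{sign}\,u$ vanishes near $\R^n\setminus D$. Letting $s\to0$ shows that $u\in W^{1,n}_{loc}(\R^n)$, with $\nabla u=0$ almost everywhere outside $D$. Hence $g\in Q(D)$.
\end{proof}

Suppose now that $D\subset\mathbb{C}$ omits at least two points. A quasiconformal self-map $h$ of $D$ is \emph{trivial} if some lift of it to the unit disk has identity boundary values. The Teichm\"uller class of $A$ is represented by the maps $A\circ h^{-1}$ with $h$ trivial.

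\begin{lemma}\label{lem:trivial}
A trivial map extends to an element of $Q(D)$. If $h\in Q(D)$ and $|h(z)-z|\leq\delta(z)/2$ on $D$, then $h$ is trivial.
\end{lemma}

\begin{proof}
By Teichm\"uller's displacement theorem, a trivial map $h$ moves points a bounded hyperbolic distance in $D$. The same then holds in $\mathbb{C}\setminus\{a,b\}$ for any distinct $a,b\in\partial D$. So $h(z)\to a$ as $z\to a$, and Lemma \ref{lem:extension} applies. In the second statement, the segments $[z,h(z)]$ have bounded hyperbolic length. Lifting the straight line homotopy gives a lift of $h$ with bounded displacement, and such a lift is the identity on the circle.
\end{proof}

Our lower bounds will hold for all of $Q(D)$, while the maps we construct will satisfy the second condition of Lemma \ref{lem:trivial}. Therefore Theorems \ref{thm:main} and \ref{thm:boundary} hold for Teichm\"uller classes as well.

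\section{John domains and the quasihyperbolic metric}

\subsection{Doubling the distance to the boundary}
Let $k_D$ be the distance in $D$ given by the metric $|dz|/\delta(z)$. The function $\log\delta$ is $1$-Lipschitz for $k_D$, and closed $k_D$-balls are compact. Define
$$\Lambda(z)=\inf\{k_D(z,w):\ w\in D,\ \delta(w)\geq2\delta(z)\},$$
with $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:doubling}
If $\Lambda$ is bounded on $D$, then $D$ is a John domain with center $\infty$. If $\Lambda$ is bounded outside a compact subset of $D$, then $D$ is a John domain with center in $D\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Suppose $\Lambda<L$ on $D$, and let $w_0\in D$. Given $w_j$, follow a curve of quasihyperbolic length less than $L$ from $w_j$ up to the first point $w_{j+1}$ with $\delta(w_{j+1})=2\delta(w_j)$. On this arc $e^{-L}\delta(w_j)\leq\delta\leq2\delta(w_j)$, so its Euclidean length is at most $2L\delta(w_j)$. The total length from $w_0$ to $w_{j+1}$ is therefore at most $4L\delta(w_j)$. The union of the arcs has infinite length and satisfies (\ref{john}) with $c=\min(1,e^{-L}/4L)$.

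Now suppose only that $\Lambda<L$ outside a nonempty compact set $Z$. Run the same construction, stopping if some $w_j$ lies in $Z$. If it stops, the curve has length at most $2L\max_Z\delta$.

When $D$ is bounded, the construction always stops. The points of $Z$ can be joined to a fixed $z_0\in D$ by curves of bounded length inside a fixed compact subset of $D$. Appending these curves gives (\ref{john}) with a smaller constant.

When $D$ is unbounded, the construction does not stop if $w_0$ is far from $Z$. Hence there is $w\in D$ with $\delta(w)\geq2\max_Z\delta$. Then $\Lambda\leq k_D(\cdot,w)$ on $Z$, so $\Lambda$ is bounded on $D$ and the first part applies.
\end{proof}

\subsection{A Lipschitz field of positive divergence}

\begin{lemma}\label{lem:field}
Let $D$ be a John domain with center $z_0$. There are a $C^1$ vector field $V$ on $D$ and a constant $C$ such that $|V|\leq C\delta$, $|V'|\leq C$ and
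$$\dv V\geq1\quad\mbox{on }D\setminus Z.$$
Here $Z=\emptyset$ if $z_0=\infty$, and $Z=\overline{B}(z_0,\delta(z_0)/2)$ otherwise.
\end{lemma}

\begin{proof}
Constants will depend only on $n$ and on the constant $c$ in (\ref{john}). Put $\kappa=c/6$. Fix a smooth function $\beta\geq0$ supported in the unit ball and equal to $1$ on $\overline{B}(0,1/2)$.

Let $w\in D$, let $\g$ be its John curve, of length $\ell\leq\infty$, and put $r(t)=\kappa(t+\delta(w))$. Since $\delta(\g(t))\geq ct$ and $\delta(\g(t))\geq c(\delta(w)-t)$, averaging with weights $2/3$ and $1/3$ gives the first of the inequalities
$$2r(t)\leq\delta(\g(t))\leq r(t)/\kappa.$$
The second holds because $\delta$ is $1$-Lipschitz. Consequently, if $|z-\g(t)|\leq r(t)$, then
\begin{equation}\label{support}
r(t)\leq\delta(z)\leq\frac{2r(t)}{\kappa},\qquad t+\delta(w)\leq\frac{\delta(z)}{\kappa},\qquad|z-w|\leq\frac{2\delta(z)}{\kappa}.
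\end{equation}
Writing $\xi=(z-\g(t))/r(t)$, define
$$\beta_t(z)=r(t)^{-n}\beta(\xi),\qquad U_t(z)=\beta_t(z)\,(\dot\g(t)+\kappa\xi).$$
Differentiation gives $\dv U_t=-\partial_t\beta_t$ for almost every $t$. By (\ref{support}), for a given $z$ only times $t\leq\delta(z)/\kappa$ with $r(t)$ comparable to $\delta(z)$ contribute to $V_w(z)=\int_0^\ell U_t(z)\,dt$. Hence $V_w$ is smooth on $D$, and
\begin{equation}\label{Vw}
|V_w(z)|\leq C\delta(z)^{1-n},\qquad|V_w'(z)|\leq C\delta(z)^{-n},\qquad\dv V_w=\beta_0-\beta_\ell,
\end{equation}
where $\beta_\infty=0$. If $\ell<\infty$, then $r(\ell)\leq\delta(z_0)/2$, so $\beta_\ell$ is supported in $Z$.

Subdivide the Whitney cubes of $D$ to obtain non-overlapping cubes $Q_i$ which cover $D$ and whose centers $w_i$ satisfy
$$\kappa\delta(w_i)/C\leq\mathrm{diam}\,Q_i\leq\kappa\delta(w_i).$$
Set
$$V=\sum_i(\kappa\delta(w_i))^n\,V_{w_i}.$$
The $i$-th coefficient is at most $C|Q_i|$. By (\ref{support}), the $i$-th term and its derivative vanish at $z$ unless $Q_i\subset\overline{B}(z,3\delta(z)/\kappa)$. Such cubes have total volume at most $C\delta(z)^n$. Together with (\ref{Vw}), this shows that the series converges locally uniformly along with its first derivatives, and that $|V|\leq C\delta$ and $|V'|\leq C$. Outside $Z$ we have
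$$\dv V(z)=\sum_i\beta\Big(\frac{z-w_i}{\kappa\delta(w_i)}\Big).$$
All terms are non-negative, and the $i$-th one equals $1$ on $Q_i$.
\end{proof}

\section{Distortion of vertical families}

The modulus of a curve family $\G$ in $\R^n$ is $\m(\G)=\inf\int\rho^n$, taken over Borel functions $\rho\geq0$ with $\int_\g\rho\,ds\geq1$ for all $\g\in\G$. Let $A=\mathrm{diag}(a_1,\dots,a_n)$ with $a_1\geq\dots\geq a_n>0$, and let $\G_v$ be a family of vertical segments. A function $\rho$ is admissible for $A\G_v$ exactly when $a_n\,\rho\circ A$ is admissible for $\G_v$. Hence
\begin{equation}\label{scaling}
\m(A\G_v)=K_I(A)\cdot\m(\G_v).
\end{equation}
For $T_\eps$ in the plane, this is the scaling law used in \cite{HS}.

For $h\in Q(D)$ and an open set $G\subset D$, put
$$\Theta(h,G)=\sup_{\G_v}\frac{\m(\G_v)}{\m(h\G_v)},$$
where $\G_v$ runs over the families of vertical segments in $G$ with positive and finite modulus. Thus $\Theta(D)=\inf_{h\in Q(D)}\Theta(h,D)\leq1$.

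\begin{lemma}\label{lem:vertical}
$\displaystyle\Theta(h,G)=\esssup_G\frac{|\partial_yh|^n}{J_h}$.
\end{lemma}

\begin{proof}
Denote the right hand side by $\theta$. The segments on which $h$ is not locally absolutely continuous lie in a null set, so they have zero modulus. If $\rho$ is admissible for $h\G_v$, then $(\rho\circ h)|\partial_yh|$ is admissible for the remaining segments of $\G_v$. The integral over $G$ of its $n$-th power is at most $\theta\int(\rho\circ h)^nJ_h=\theta\int\rho^n$. Thus $\Theta(h,G)\leq\theta$.

Conversely, let $h$ be differentiable at $z\in G$ with $J_h(z)>0$. Let $\G_v$ consist of the vertical segments joining the bottom and top faces of the cube with center $z$ and side $r$. Then $\m(\G_v)=1$. As $r\to0$, the curves of $h\G_v$ have length at least $(|\partial_yh(z)|-o(1))r$ and lie in a set of volume $(J_h(z)+o(1))r^n$. A constant metric on this set gives $\m(h\G_v)\leq J_h(z)/|\partial_yh(z)|^n+o(1)$.
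\end{proof}

The next lemma is the counterpart for maps of the two-sided modulus estimate in \cite[\S5.1]{HS}.

\begin{lemma}\label{lem:general}
For $h\in Q(D)$, an open set $G\subset D$ and a diagonal map $A$ as above,
\begin{equation}\label{lower}
K_I(A\circ h^{-1},h(G))\geq K_I(A)\cdot\Theta(h,G).
\end{equation}
Moreover,
\begin{equation}\label{verticallimit}
\lim_{\eps\to0}\eps^{n-1}K(T_\eps\circ h^{-1},D)=\Theta(h,D).
\end{equation}
\end{lemma}

\begin{proof}
The map $F=A\circ h^{-1}$ sends $h\G_v$ to $A\G_v$, and it multiplies moduli of families in $h(G)$ by at most $K_I(F,h(G))$ (cf. \cite{V}). So (\ref{lower}) follows from (\ref{scaling}).

Now let $F=T_\eps\circ h^{-1}$ and $P_\eps=\eps T_\eps^{-1}=\mathrm{diag}(\eps,\dots,\eps,1)$. For almost every $z\in D$,
$$\eps^{n-1}K_I\big(F'(h(z))\big)=\frac{|h'(z)P_\eps|^n}{J_h(z)}\leq\frac{(|\partial_yh(z)|+\eps|h'(z)|)^n}{J_h(z)}.$$
By Lemma \ref{lem:vertical} and (\ref{lower}),
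$$\Theta(h,D)\leq\eps^{n-1}K_I(F,D)\leq\big(\Theta(h,D)^{1/n}+\eps K_O(h,D)^{1/n}\big)^n.$$
This proves (\ref{verticallimit}) for $n=2$. For $n\geq3$ we also use $\eps^{n-1}K_O(F,D)\leq\eps^{n-2}K_I(h,D)\to0$.
\end{proof}

\section{The domains on which affine maps are extremal}

We first bound the vertical distortion from below on domains of bounded inradius, and we reduce general domains to this case by rescaling. We then construct competitors on John domains.

\subsection{Domains of bounded inradius}

\begin{proposition}\label{prop:inradius}
Let $E\subset\R^n$ be closed, and let $\Omega$ be a component of $\R^n\setminus E$ on which $\dist(\cdot,E)\leq2$. Let $g$ be a quasiconformal self-map of $\R^n$ which fixes $E$ pointwise. If $|\partial_yg|^n\leq\theta J_g$ almost everywhere in $\Omega$, then $\theta\geq1$.
\end{proposition}

\begin{proof}
We begin by bounding the displacement. Let $z\in\Omega$ and let $a$ be a nearest point of $E$. The shell $\{w:|z-a|\leq|w-a|\leq7\}$ is connected and contains $z$. If it missed $E$, it would lie in $\Omega$, and its points with $|w-a|=9/2$ would be at distance at least $5/2$ from $E$. This is impossible, so the shell contains a point $b\in E$. By (Q2), $|g(z)-a|\leq H|b-a|\leq7H$. Therefore
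\begin{equation}\label{displacement}
|g(z)-z|\leq M:=7H+2\qquad(z\in\Omega).
\end{equation}

Next we check that $g(\Omega)=\Omega$. The map equal to $g$ on $\Omega$ and to the identity elsewhere is continuous and has bounded displacement. By Brouwer's fixed point theorem it maps onto $\R^n$, and so $\Omega\subset g(\Omega)$. Since $g(\Omega)$ is a component of $\R^n\setminus E$, equality holds.

Let $\lambda>0$ and $\omega(z)=e^{-\lambda|z|}$. Take a vertical line on which $g$ is locally absolutely continuous, and let $\g$ be a component of its intersection with $\Omega$. The last coordinate $u$ of $g-\id$ vanishes at the finite ends of $\g$, and $\omega u\to0$ at the infinite ends. We have $|\partial_yg|\geq1+\partial_yu$, $|u|\leq M$ and $|\partial_y\omega|\leq\lambda\omega$. Integration by parts gives
$$\int_\g\omega|\partial_yg|\,dy\geq\int_\g\omega\,dy-\int_\g u\,\partial_y\omega\,dy\geq(1-\lambda M)\int_\g\omega\,dy.$$
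On the other hand, (\ref{displacement}) and a change of variables give
$$\int_\Omega\omega J_g\leq e^{\lambda M}\int_\Omega(\omega\circ g)J_g=e^{\lambda M}\int_\Omega\omega.$$
Sum the first estimate over the components $\g$, integrate in $x$, and apply H\"older's inequality:
$$(1-\lambda M)\int_\Omega\omega\leq\int_\Omega\omega|\partial_yg|\leq\Big(\theta\int_\Omega\omega J_g\Big)^{\frac1n}\Big(\int_\Omega\omega\Big)^{1-\frac1n}\leq(\theta e^{\lambda M})^{\frac1n}\int_\Omega\omega.$$
Since $0<\int_\Omega\omega<\infty$, we may divide by this integral and let $\lambda\to0$.
\end{proof}

\subsection{General domains}

\begin{proposition}\label{prop:blowup}
Let $h\in Q(D)$, let $Z\subset D$ be compact, and suppose that $\Theta(h,D\setminus Z)<1$. Then $D$ is a John domain with center in $D\cup\{\infty\}$. If $Z=\emptyset$, then $D$ is a John domain with center $\infty$.
\end{proposition}

\begin{proof}
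Put $\theta=\Theta(h,D\setminus Z)$ and suppose that the conclusion fails. By Lemma \ref{lem:doubling} there are $z_j\in D$ with $\Lambda(z_j)\to\infty$. If $Z\neq\emptyset$, they can be chosen so that $k_D(z_j,Z)\to\infty$. Let
$$S_j(z)=\frac{z-z_j}{\delta(z_j)},\qquad D_j=S_j(D),\qquad\delta_j=\dist(\cdot,\R^n\setminus D_j).$$
The functions $\delta_j$ are $1$-Lipschitz on $\R^n$ and $\delta_j(0)=1$. After passing to a subsequence they converge locally uniformly. Let $E$ be the zero set of the limit. By considering nearest points, we see that the limit is $\dist(\cdot,E)$ and that each point of $E$ is a limit of points of $\R^n\setminus D_j$. Let $\Omega$ be the component of $\R^n\setminus E$ containing $0$.

Let $Y\subset\Omega$ be compact. Its points can be joined to $0$ by curves of bounded length inside a fixed compact subset of $\Omega$. Hence, for large $j$, the set $Y$ lies in $D_j$ within a $k_{D_j}$-distance of $0$ which is bounded independently of $j$. By the choice of $z_j$, for large $j$ we have
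\begin{equation}\label{Y}
\delta_j<2\ \mbox{ on }Y\qquad\mbox{and}\qquad Y\subset S_j(D\setminus Z).
\end{equation}
Thus $\dist(\cdot,E)\leq2$ on $\Omega$. In particular, $E$ has at least two points.

The maps $h_j=S_j\circ h\circ S_j^{-1}$ have the same dilatation as $h$, and they fix $\R^n\setminus D_j$ pointwise. By (Q3) we may assume that they converge locally uniformly to a quasiconformal self-map $g$ of $\R^n$, which fixes $E$ pointwise. Since $\int_B|h_j'|^n\leq K_O(h,\R^n)|h_j(B)|$ for every ball $B$, we have $\partial_yh_j\to\partial_yg$ weakly in $L^n_{loc}$.

Let $\phi\geq0$ be continuous with compact support in $\Omega$. By (\ref{Y}) and Lemma \ref{lem:vertical}, for large $j$ the inequality $|\partial_yh_j|^n\leq\theta J_{h_j}$ holds almost everywhere on the support of $\phi$. Therefore
$$\int\phi|\partial_yg|^n\leq\liminf_j\int\phi|\partial_yh_j|^n\leq\theta\lim_j\int\phi\circ h_j^{-1}=\theta\int\phi\circ g^{-1}=\theta\int\phi J_g.$$
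So $|\partial_yg|^n\leq\theta J_g$ almost everywhere in $\Omega$. As $\theta<1$, this contradicts Proposition \ref{prop:inradius}.
\end{proof}

\subsection{Linear maps}

\begin{theorem}\label{thm:linear}
Let $D\subsetneq\R^n$ be a domain, and let $A$ be a sense-preserving linear map with singular values $a_1\geq\dots\geq a_n>0$.
\begin{itemize}
\item[1.] If $D$ is not a John domain with center $\infty$, then $K_I^*(A,D)=K_I(A)$, $K_O^*(A,D)=K_O(A)$ and $K^*(A,D)=K(A)$.
\item[2.] Let $D$ be a John domain with center $\infty$. If $a_{n-1}>a_n$, then $K_I^*(A,D)<K_I(A)$. If in addition $n=2$ or $K_I(A)>K_O(A)$, then $K^*(A,D)<K(A)$. The same holds with $K_I$ and $K_O$ interchanged when $a_1>a_2$.
\item[3.] Statements 1 and 2 remain true if $*$ is replaced by $\partial$, and ``center $\infty$'' by ``center in $D\cup\{\infty\}$''.
\end{itemize}
\end{theorem}

\begin{proof}
The John conditions are preserved by invertible linear maps. Hence the statements about $K_O$ follow from those about $K_I$, applied to $A^{-1}$ on $A(D)$. After rotating the source and the target, we may assume that $A=\mathrm{diag}(a_1,\dots,a_n)$.

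Suppose that a competitor $F=A\circ h^{-1}$ satisfies $K_I(F,D\setminus Z)<K_I(A)$, where $Z$ is compact and possibly empty. By (\ref{lower}) we have $\Theta(h,D\setminus h^{-1}(Z))<1$, and Proposition \ref{prop:blowup} applies. This proves statement 1 and its version in statement 3 for $K_I$, hence for $K_O$, and hence for their maximum.

Now let $D$ be a John domain and let $a_{n-1}>a_n$. Take $V=(V_1,\dots,V_n)$ and $Z$ from Lemma \ref{lem:field}, and put
$$W=\Big(-V_1,\dots,-V_{n-1},\frac{V_n}{n-1}\Big)$$
on $D$, and $W=0$ elsewhere. Since $|W|\leq C\delta$ and $|W'|\leq C$ on $D$, the field $W$ is Lipschitz on $\R^n$. For small $t>0$, the map $g=\id+tW$ is therefore a bi-Lipschitz element of $Q(D)$ with $|g(z)-z|\leq\delta(z)/2$.

The smallest singular value of $A$ is simple, so it depends smoothly on the matrix near $A$. For a small matrix $X$, the smallest eigenvalue of $(I+X)^TA^2(I+X)$ equals $a_n^2(1+2X_{nn})+O(|X|^2)$. Hence
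$$\log K_I(A(I+X))=\log K_I(A)+\mathrm{tr}\,X-nX_{nn}+O(|X|^2).$$
For $X=tW'(z)$ we have $\mathrm{tr}\,X-nX_{nn}=-t\dv V(z)$. As $W'$ is bounded, the competitor $F=A\circ g$ satisfies
$$\log K_I(F,D\setminus Z)\leq\log K_I(A)-t+O(t^2),$$
and also $K_O(F,D)\leq K_O(A)+O(t)$. Recall that $Z=\emptyset$ when the center is $\infty$. Taking $t$ small proves statement 2 and its version in statement 3.
\end{proof}

\begin{remark}\label{rem:multiple}
The assumption on the singular values cannot be omitted. Let $D\subset\R^3$ be a half-space bounded by a vertical plane, which is a John domain with center $\infty$. The restriction of $T_\eps$ to this plane has dilatation $1/\eps$. By a theorem of Gehring and V\"ais\"al\"a \cite{GV}, the dilatation of the boundary map of a quasiconformal map $F$ between half-spaces in $\R^3$ is at most $\min(K_I(F),K_O(F))$. So $K_O^*(T_\eps,D)=K_O(T_\eps)$.
\end{remark}

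\begin{proof}[Proofs of the results in the Introduction]
Theorems \ref{thm:main} and \ref{thm:boundary} are the case $A=T_\eps$ of Theorem \ref{thm:linear}. Indeed, $a_{n-1}>a_n$, and $K_I(T_\eps)>K_O(T_\eps)$ when $n\geq3$.

By (\ref{lower}), $\eps^{n-1}K^*(T_\eps,D)\geq\Theta(D)$ for every $\eps$. By (\ref{verticallimit}), the upper limit of the left hand side as $\eps\to0$ is at most $\Theta(h,D)$ for every $h\in Q(D)$. This gives the limit in Theorem \ref{thm:limit}. If $D$ is a John domain with center $\infty$, then $\Theta(D)\leq\eps^{n-1}K^*(T_\eps,D)<1$. Otherwise $\Theta(D)=1$ by Proposition \ref{prop:blowup}.

In Corollary \ref{cor:geodesic}, Theorem \ref{thm:main} and Lemma \ref{lem:trivial} show that $d(\tau_1,\tau_\eps)=\log(1/\eps)$ exactly when $D$ is not a John domain with center $\infty$. We always have $d(\tau_\eps,\tau_{\eps'})\leq|\log(\eps/\eps')|$, and in this case the triangle inequality forces equality. The statement on Strebel points now follows from Theorem \ref{thm:boundary}.
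\end{proof}

\subsection{Examples}

\begin{example}[Convex domains]
On a convex domain $D$, the map $T_\eps$ fails to be extremal exactly when $D$ contains an infinite open cone. If $D$ contains such a cone, then it contains the translate of the cone with vertex at any $z\in D$, and the axis of this translate satisfies (\ref{john}). Conversely, let $\g$ be an infinite John curve from $z$, and let $v$ be a limit point of $(\g(t)-z)/t$ as $t\to\infty$. Since $B(\g(t),ct)\subset D$, convexity gives $z+sB(v,c)\subset D$ for all $s>0$.
\end{example}

\begin{example}[Graph domains]
Let $D=\{(x,y):0<y<f(x)\}\subset\R^2$, where $f:\R\to(0,\infty)$ is Lipschitz. Then $T_\eps$ is extremal on $D$ if and only if
$$\liminf_{|x|\to\infty}\frac{f(x)}{|x|}=0.$$
Suppose the lower limit is positive. Since $\delta$ is comparable to $\min(y,f(x)-y)$, we obtain John curves by moving vertically to the graph of $f/2$ and then following that graph away from $x=0$.

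Suppose the lower limit is zero, say as $x\to+\infty$. For any $\eta>0$ there are $0<p\leq q/2$ with $f(p),f(q)\leq\eta q$. An unbounded curve starting above $(p+q)/2$ must cross the vertical segment over $p$ or over $q$. It does so at a time $t\geq q/4$ and at a point where $\delta\leq\eta q$. Hence (\ref{john}) would force $c\leq4\eta$ for every $\eta>0$.
\end{example}

\begin{example}[Angles]
Let $D=\{0<\arg z<\alpha\}$ with $\alpha<\pi/2$. Put $\alpha_\eps=\arctan(\eps\tan\alpha)$ and $s_\eps=\frac12\log(\cos^2\alpha+\eps^2\sin^2\alpha)$. In logarithmic coordinates, $T_\eps$ has the same boundary values as the linear map
$$(\xi,\eta)\mapsto\Big(\xi+\frac{s_\eps}{\alpha}\eta,\ \frac{\alpha_\eps}{\alpha}\eta\Big)$$
of the strip $0<\eta<\alpha$. This linear map is extremal by Theorem \ref{thm:linear}, and its dilatation satisfies $K+K^{-1}=(\alpha^2+s_\eps^2+\alpha_\eps^2)/(\alpha\alpha_\eps)$. Theorem \ref{thm:limit} gives
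$$\Theta(D)=\frac{\alpha^2+\log^2\cos\alpha}{\alpha\tan\alpha}.$$
Thus every number in $(0,1)$ occurs as a vertical limit.
\end{example}

\end{document}
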